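\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vr}{\mathbf r}
\newcommand{\vt}{\mathbf t}
\newcommand{\va}{\mathbf a}
\newcommand{\vh}{\mathbf h}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vw}{\mathbf w}
\newcommand{\mA}{\mathbf A}
\newcommand{\tA}{\widetilde{\mathbf A}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\Oc}{\Omega_{\mathrm c}}
\newcommand{\nc}[1]{\|#1\|_{\mathrm c}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Super-Resolution MIMO Radar Without Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiple input, multiple output (MIMO) radar with $N_T$ transmit antennas, $N_R$ receive antennas, and time-bandwidth product $L$ has $N_RL$ samples from which to infer the angles, delays, and Doppler shifts of its targets. The known off-the-grid guarantee requires targets that are ten resolution cells apart, random phases, noiseless data, and at most $\min(L,N_TN_R)$ targets. We remove these four requirements. With high probability, one draw of random probing signals allows a polynomial-time algorithm to estimate the transfer function of \emph{every} scene that occupies at most $L/\mathrm{polylog}$ cells per receive beam. This permits $N_RL/\mathrm{polylog}$ occupied cells in total, which is optimal up to log factors. The error is a constant times the noise level, plus a floor smaller than any prescribed inverse polynomial. The floor vanishes for separated targets and for small clusters of \emph{arbitrarily close} targets, which are therefore recovered exactly from noiseless data. Under noise, clusters are localized with the optimal dependence on their spacing. Finally, we prove that for general scenes no algorithm can avoid such a floor.
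\end{abstract}

\section{Introduction}

A MIMO radar sends different probing signals from $N_T$ antennas and records the superimposed echoes at $N_R$ antennas. If the signals have bandwidth $B$ and the echoes are observed for time $T$, then a resolution cell has size $1/(N_TN_R)$ in angle, $1/B$ in delay, and $1/T$ in Doppler shift, and each receiver delivers $L=BT$ samples. In this paper we ask whether targets \emph{inside the same cell} can be told apart, stably and efficiently, when the number of targets is close to the total number of samples $N_RL$.

For targets at the centers of the cells, compressed sensing recovers nearly $N_RL$ targets, provided that they are spread evenly over $N_R$ classes of angles \cite{SF,DR}. For continuous parameters, Heckel \cite{Heckel16}, building on the single-antenna result \cite{HMS}, showed that atomic norm minimization recovers a fixed scene of $\min(L,N_TN_R)/\log^3L$ targets, up to a constant, from noiseless data. The targets must have random phases and be about ten cells apart. These results locate isolated targets precisely, but they do not resolve close ones. The survey \cite{Heckel18} points out this distinction and suggests that weaker conditions may suffice.

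Much more is known when the Fourier transform of the scene is observed directly. There, $m$ sources at a spacing of $\Delta\ll1$ cells can be resolved if the relative noise level is below about $\Delta^{2m-1}$, and this exponent is optimal \cite{Donoho,BGY,LLF}. A radar does not have these data. It sees $N_RL$ structured linear combinations of $N_TN_RL^2$ Fourier samples. Hankel matrix methods need no separation for unstructured Gaussian combinations \cite{CQXY}, while their guarantee for subsampling \cite{CC} involves an incoherence parameter. For a single antenna, Bajwa, Gedalyahu, and Eldar \cite{BGE} identify $S$ arbitrarily close targets from noiseless data. They assume small delay and Doppler spreads, and need $L$ of order $S^2$ in the worst case. Operators with a sparse but unknown spreading support are identified in \cite{HB}, using signals of unlimited duration and bandwidth.

We keep the model and the random probing signals of \cite{Heckel16}, with no restriction on the delay and Doppler spreads. We show that the radar can reconstruct the Fourier samples of the scene, apart from a thin margin, to within a constant times the noise level plus a very small floor. Only the number of occupied cells matters. What happens inside a cell is arbitrary. Resolution guarantees for direct Fourier data therefore carry over to MIMO radar, at a nearly optimal number of targets. We identify scenes for which the floor is zero, and we show that it cannot be zero for all scenes.

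Our algorithm alternates a gradient step with a denoising step, as iterative hard thresholding does \cite{BD}. The denoiser is a convolution filter fitted to the data. This idea is due to Juditsky and Nemirovski \cite{JN} and was developed in \cite{OHJN,Ostrovskii}. We also borrow from these works the device of squaring a filter and the use of commutativity in the error analysis. Our receive beams are the angle classes of Dorsch and Rauhut \cite{DR}, and our probabilistic tool is the chaos bound of \cite{KMR}. The new ingredients are a pair of norms in which the two steps combine to a contraction in all beams at once, one-sided filters of nearly minimal spectral mass, and a treatment of the boundary of the data.

\paragraph{Outline: }
Section~\ref{sec:model} states the model. Section~\ref{sec:alg} describes the algorithm and Section~\ref{sec:main} its guarantees. Section~\ref{sec:loc} concerns localization below the Rayleigh limit, and Section~\ref{sec:limit} shows that the floor is necessary. The main results are proven in Section~\ref{sec:proof}. The remaining proofs are in the appendices.

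\section{Signal model and formal problem statement}\label{sec:model}

Let $L=2N+1$, $M=N_TN_R$, $(n_1,n_2,n_3)=(M,L,L)$, and $n=ML^2$. As in \cite{Heckel16}, we assume $M\ge1024$. A target has normalized angle, delay, and Doppler shift $\vr=(\beta,\tau,\nu)$ in the torus $[0,1)^3$. A \emph{scene} is a complex measure $\mu$ on the torus, with total variation $\|\mu\|$. For $S$ point targets, $\mu=\sum_\ell b_\ell\delta_{\vr_\ell}$ and $\|\mu\|=\sum_\ell|b_\ell|$. The \emph{transfer function} of the scene is
\[
z(\vt)=\int e^{i2\pi\vt\cdot\vr}\,d\mu(\vr),\qquad \vt=(v,k,p)\in\Z^3 .
\]
The echoes depend on its values on $\Omega=\{0,\dots,M-1\}\times\{-N,\dots,N\}^2$. Specifically, if $\vx_j\in\C^L$ holds the samples of the $j$-th probing signal, then the noiseless sample $p$ at receiver $r$ is \cite[Sec.~3]{Heckel16}
\begin{equation}\label{eq:model}
[\mA z]_{r,p}=\sum_{j=0}^{N_T-1}\sum_{k=-N}^Na_{j,k}\,e^{-i2\pi kp/L}z(j+N_Tr,k,p),
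\qquad a_{j,k}=\frac1L\sum_{l=-N}^N[\vx_j]_l\,e^{i2\pi lk/L}.
\end{equation}
We observe $\vy=\mA z+\vw$, where $\vw\in\C^{N_RL}$ is arbitrary noise. The entries of the $\vx_j$ are i.i.d.\ centered sub-Gaussian variables of variance $1/(N_TL)$. Then $\mathbb E\|\mA z\|_2^2/N_R$ is the average of $|z|^2$ over $\Omega$, so the noise level on the scale of $z$ is
\[
\epsilon=\|\vw\|_2/\sqrt{N_R}.
\]
The letters $c,C$ denote positive constants that depend at most on the sub-Gaussian norm of the normalized entries.

We measure distances in cells: $|\vr|=\max_in_i|r_i|$, where $|r_i|$ is the wrap-around distance to zero. The \emph{grid} consists of the points $(m_1/M,m_2/L,m_3/L)$ with integers $m_i$. The \emph{cells} are the half-open boxes with sides $1/n_i$ centered at these points. A grid point and its cell belong to \emph{beam} number $m_1\bmod N_R$. A beam thus collects the $N_T$ angles that the receive array alone cannot distinguish. We say that a scene has \emph{load} at most $s$ if $\mu$ is concentrated on a union of cells, at most $s$ from each beam. Each of these cells may contain any number of targets, or an extended target.

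Our problem is to estimate $z$ from $\vy$, and then the targets from $z$. We estimate $z$ on the central box
\[
\Oc=\{(v,k,p)\in\Omega:\ 0.01M\le v\le0.99M,\ |p|\le0.49L\},
\]
which is about $96\%$ of $\Omega$. We write $\nc u$ for the root mean square of $u$ over $\Oc$. For point targets, let $\cB=\prod_i\{0,\dots,\lfloor n_i/5\rfloor\}$ and
\begin{equation}\label{eq:kappa}
V=|\cB|^{-1/2}\big[e^{i2\pi\va\cdot\vr_\ell}\big]_{\va\in\cB,\ \ell\le S},\qquad \kappa=1/\sigma_S(V),
\end{equation}
where $\sigma_S$ is the $S$-th singular value. The number $\kappa$ describes the conditioning of the problem with direct Fourier data. It depends neither on the probing signals nor on the $b_\ell$.

\section{Recovery via adaptive filtering}\label{sec:alg}

A \emph{filter} is a finitely supported function $\varphi$ on $\Z^3$. Its action and its symbol are
\[
(\varphi\star u)(\vt)=\sum_\va\varphi(\va)u(\vt+\va),\qquad \widehat\varphi(\vr)=\sum_\va\varphi(\va)e^{i2\pi\va\cdot\vr}.
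\]
Filtering $z$ multiplies $\mu$ by $\widehat\varphi$. A filter whose symbol is one at the targets and small almost everywhere else therefore preserves $z$ and suppresses errors, however close the targets are. The algorithm learns such filters on patches of $\Omega$. Its parameters are the load $s$ and an integer $D\ge\log n$ that sets the accuracy. Put $K=10^4D$.

\paragraph{Norms.}
Expand $u\in\C^\Omega$ in the orthonormal Fourier basis $n^{-1/2}e^{i2\pi\vt\cdot\vr}$, with $\vr$ on the grid. For an integer \emph{budget} $q\ge1$, let $\|u\|_\circ$ be the $\ell_2$-norm of what remains after keeping the $q$ largest coefficients in each beam. Let $\|\cdot\|_\bullet$ be the dual norm, a block version of the norm in \cite{AFS}. For $R\subseteq\Omega$, let $\|u\|_{\circ,R}$ and $\|u\|_{\bullet,R}$ be the smallest respective norms of a vector that agrees with $u$ on $R$. We write $\|u\|_{2,R}$ for the unnormalized $\ell_2$-norm on $R$.

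\paragraph{Patches.}
Call a dyadic interval $I\subseteq\{0,\dots,M-1\}$ admissible if either $|I|=1$, or both $|I|\le M/K$ and $\operatorname{dist}(I,\{-1,M\})\ge4|I|$. The maximal admissible intervals partition the range of $v$. Split the range of $k$ into the halves $k\le0$ and $k>0$. Split the range of $p$ into intervals with lengths between $L/(2K)$ and $L/K$. The resulting products $Q=I\times I'\times J$ are the \emph{patches}. Let
\[
\rho_Q=\min_{(v,k,p)\in Q}
\begin{cases}
\frac12-\frac{|p|}L,&N_R<K,\\[2pt]
\min\big\{\frac12-\frac{|p|}L,\ \frac vM,\ 1-\frac vM\big\},&N_R\ge K.
\end{cases}
\]
A patch is \emph{inner} if $\rho_Q\ge10^{-3}$ and \emph{outer} otherwise.

Each patch has a box $U$ of near lags and a box $W$ of far lags. Let $\varsigma_i=1$ if the $i$-th side of $Q$ starts at or below the middle of its range ($M/2$, $0$, and $0$, respectively), and let $\varsigma_i=-1$ otherwise. Let $W$ be the box $(\lceil M/50\rceil,0,\lceil L/50\rceil)+\cB$ with its coordinates multiplied by these signs. For an outer patch set $U=\{0\}$ and $q=1$. For an inner patch set
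\[
U=\{\va\in\Z^3:\ |a_1|<|I|,\ 0\le\varsigma_2a_2\le L/5,\ |a_3|\le L/K\},\qquad q=\lceil C_0sD^5M/|I|\rceil,
\]
where $C_0\ge1$ is the numerical constant from Lemma~\ref{lem:filter}. Norms associated with a patch always use its budget $q$.

\paragraph{Filters.}
On an inner patch, the feasible filters are the sums $\varphi=\varphi_1+\varphi_2$, with $\varphi_1$ supported on $U$ and $\varphi_2$ on $W$, such that
\begin{equation}\label{eq:feas}
\max_{\text{grid}}|\widehat\varphi_1|\le4,\qquad \sum_{\vr\in\text{beam}}|\widehat\varphi_1(\vr)|\le q\ \text{ for each beam},\qquad \|\varphi_2\|_1\le n^{-3}.
\end{equation}
The sum runs over grid points. The fit is measured by $\cN(u)=\|u\|_{\circ,Q+U}+n^{-2}\|u\|_{2,Q+W}$.

On an outer patch, the feasible filters are supported on $W$ and satisfy $\|\varphi\|_1\le e^{2D}$. The fit is measured by $\cN(u)=\|u\|_{2,Q+W}$. These filters extrapolate from the center to the margin.

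\paragraph{The iteration.}
Start from $z^{(0)}=0$. Given $z^{(i)}\in\C^\Omega$,
\begin{enumerate}
\item[i)] compute $g=z^{(i)}+N_TL^2\,\mA^*(\vy-\mA z^{(i)})$;
\item[ii)] for each patch $Q$, find a feasible filter $\varphi$ that minimizes $\cN(g-\varphi\star g)$, and set $z^{(i+1)}=\varphi\star g$ on $Q$.
\end{enumerate}
Step ii) consists of at most $n$ explicit convex programs of size polynomial in $n$. The algorithm does not need to know the noise level.

\section{Main results for adaptive filtering}\label{sec:main}

Our first result assumes nothing about the scene beyond its load.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$, let $D\ge\log(n/\delta)$ be an integer, and suppose that
\begin{equation}\label{eq:load}
1\le s\le cL/D^{18}.
\end{equation}
With probability at least $1-\delta$, the following holds simultaneously for all scenes of load at most $s$, all noise vectors, and all $i\ge1$:
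\begin{equation}\label{eq:main}
\nc{z^{(i)}-z}\le C\epsilon+e^{-D}\|\mu\|+2^{-i}n\|\mu\|.
\end{equation}
\end{theorem}

We call $e^{-D}\|\mu\|$ the \emph{floor}. After $O(D)$ iterations the last term is smaller than the floor. For example, $D=\lceil100\log n\rceil$ gives the error $C\epsilon+2n^{-100}\|\mu\|$ at load $cL/\log^{18}n$. Our second result removes the floor.

\begin{theorem}\label{thm:exact}
On the event of Theorem~\ref{thm:main}, the bound
\begin{equation}\label{eq:exact}
\nc{z^{(i)}-z}\le C\epsilon+2^{-i}n\|\mu\|
\end{equation}
holds for every scene of point targets that has load at most $s$ and satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $\kappa\le e^D$.
\item[(b)] The targets form clusters of diameter at most $1$, distinct clusters are at distance at least $D$, and each cluster has at most $m\le\min(cD/\log n,\ M/100)$ targets.
\end{enumerate}
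In both cases $\kappa$ is finite.
\end{theorem}

Condition (b) puts no lower bound on the distances within a cluster. Neither condition involves the phases or the magnitudes of the $b_\ell$. For $\epsilon=0$ the iterates converge geometrically to $z$ on $\Oc$, and Theorem~\ref{thm:loc} below then yields the continuous triplets $\vr_\ell$ to any precision in polynomial time. The separation condition of \cite{Heckel16} implies $|\vr_\ell-\vr_{\ell'}|\ge10$, and hence $\kappa\le C$ (Appendix~\ref{app:sep}). It is thus a special case of (a).

Condition \eqref{eq:load} is optimal up to the power of $D$. The echoes of targets with a common angle lie in a space of dimension $L$. So for any probing signals, $L+1$ well-separated targets in one beam can produce no echo at all. The total number of occupied cells can be $N_Rs$, which is the number of samples up to log factors. For instance, by a Chernoff bound, $N_Rs/2$ targets with independent uniform $\beta_\ell$ have load at most $s$ with high probability once $s\ge C\log n$.

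We have not optimized the exponent $18$. For the scenes that \cite{Heckel16} covers, its logarithmic factor is smaller than ours.

\section{Recovery below the Rayleigh limit}\label{sec:loc}

Any method for three-dimensional line spectral estimation can now be applied to $z^{(i)}$. For completeness we give a variant of the matrix pencil method \cite{HS} whose accuracy is measured in cells. Let $b_{\min}=\min_\ell|b_\ell|$.

\begin{theorem}\label{thm:loc}
Consider $S$ point targets and an estimate $\tilde z$ with $\nc{\tilde z-z}\le\eta$. Suppose that
\[
0<\Delta_*:=\frac{\kappa^2\eta\log n}{b_{\min}}\le c .
\]
From $\tilde z$, $S$, and $\Delta_*$ one can compute a finite set whose Hausdorff distance from $\{\vr_1,\dots,\vr_S\}$ is at most $C\Delta_*$ cells. The number of arithmetic operations and eigenvalue computations, on matrices of size $O(n)$, is polynomial in $n$ and $\log(1/\Delta_*)$.
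\end{theorem}

The proof is in Appendix~\ref{app:loc}. The attenuation factors are then found by least squares.

To interpret the result, take $M=L$ for simplicity. Consider sufficiently distant clusters of at most $m$ targets, with $m$ fixed and smallest spacing $\Delta<1$. Then $\kappa\le C_m\Delta^{1-m}$, regardless of the number of clusters \cite[Thm.~4.1]{KN}. By Theorems~\ref{thm:exact} and~\ref{thm:loc}, all targets are resolved once $\epsilon/b_{\min}\le c_m\Delta^{2m-1}/\log n$, and the location error is at most
\[
C_m\,\Delta^{2-2m}\,\frac{\epsilon}{b_{\min}}\,\log n\quad\text{cells}.
\]
Both powers of $\Delta$ match the minimax rates for direct Fourier data in one dimension \cite{BGY}. The radar problem contains that problem, since for $\beta_\ell=\tau_\ell=0$ each receiver sees $\sum_\ell b_\ell e^{i2\pi p\nu_\ell}$ multiplied by the known sequence $\sum_j[\vx_j]_p$.

\section{Limits of robustness}\label{sec:limit}

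One may hope that \eqref{eq:exact} holds for all scenes of load $L/\mathrm{polylog}$. This is false, for every algorithm.

\begin{theorem}\label{thm:lower}
Let the probing signals be Gaussian, and let $CL^{2/3}\log L\le s\le L$. With probability at least $1-C/L$, there is a scene of at most $s$ point targets with
\[
\nc z\ge1,\qquad \|\mA z\|_2/\sqrt{N_R}\le L^{-18},\qquad \|\mu\|\le\exp\big(C(L/s)^2\log^3L\big).
\]
Consequently, if $D\ge C'(L/s)^2\log^3L$, then no estimator $\tilde z$ satisfies $\nc{\tilde z-z}\le L^{17}\epsilon+e^{-D}\|\mu\|$ for all noise vectors and all scenes of load at most $s$.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Where both apply, Theorems~\ref{thm:main} and~\ref{thm:lower} show that the best achievable $D$ lies between $c(L/s)^{1/18}$ and $C(L/s)^2\log^3L$. In particular, at load $L/\mathrm{polylog}\,L$ a floor of the form $\exp(-\mathrm{polylog}\,L)\|\mu\|$ is unavoidable. We do not determine the optimal power of $L/s$.

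\section{Proof of the main results}\label{sec:proof}

The gradient step turns an error that is bounded in $\|\cdot\|_\bullet$ into one that is much smaller in $\|\cdot\|_\circ$. The filtering step returns to $\|\cdot\|_\bullet$ and loses only a constant factor. Near the boundary of $\Omega$ filtering is unstable, and we compensate with exponentially small weights.

We use throughout that $n\le e^D$. By \eqref{eq:load}, we may also assume that $n$, $D$, and $L/K$ exceed any given constant.

\subsection{Patches and norms}

Write $Q^+=Q+U+U$. Call two patches \emph{neighbors} if their boxes $Q^+$ contain points with the same receiver $r=\lfloor v/N_T\rfloor$ and the same $p$. Define the weights
\[
\omega_Q=\exp\big(-K\max\{0,\tfrac1{200}-\rho_Q\}\big).
\]
The patches have the following properties.
\begin{enumerate}
\item[(P1)] $Q^+\subseteq\Omega$, and both $Q+W+U$ and $Q+W+W$ lie in $\Oc$.
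\item[(P2)] Each point lies in at most $C$ boxes $Q^+$. Each patch has at most $CD$ neighbors.
\item[(P3)] If the first side of $Q^+$ has $l$ points, then $q\min(1,l/N_T)\le\sigma:=10C_0sD^5K$.
\item[(P4)] The weights of neighbors differ by a factor of at most $e^7$. Patches that meet $\Oc$ are inner and have weight one. Outer patches have weight at most $e^{-40D}$.
\end{enumerate}

Property (P1) follows by adding the lengths of the intervals. For (P2), maximality shows that each interval $I$ has $|I|>M/(2K)$ or $\operatorname{dist}(I,\{-1,M\})\le9|I|$. There are at most $2K$ intervals of the first kind, and at most $C$ of the second kind of each length. This gives $CD$ intervals in all. Moreover, for $v$ in the first side of $Q^+$, the length $|I|$ is within a constant factor of $\max\{1,\min\{M/K,\operatorname{dist}(v,\{-1,M\})\}\}$. This bounds the overlap.

Property (P3) is trivial for outer patches. For inner patches $l\le5|I|$, so the left side is at most $2C_0sD^5\min(M/|I|,5N_R)$. This suffices if $N_R<K$. If $N_R\ge K$, then $I$ is at distance at least $M/1000$ from $\{-1,M\}$, so it is of the first kind and $M/|I|<2K$. Finally, $|\rho_Q-\rho_{Q'}|\le7/K$ for neighbors, because $N_T\le M/K$ when $N_R\ge K$. The rest of (P4) is immediate from the definitions.

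We also need four facts about the norms. The unit ball of $\|\cdot\|_\bullet$ is the convex hull of the unit vectors with at most $q$ nonzero Fourier coefficients per beam. The definitions and duality give
\begin{gather}
n^{-1/2}\|u\|_{2,R}\le\|u\|_{\circ,R}\le\|u\|_{2,R}\le\|u\|_{\bullet,R}\le n^{1/2}\|u\|_{2,R},\label{eq:N1}\\
\|u\|_{\circ,R}=\max\{|\langle u,u'\rangle|:\ \operatorname{supp}u'\subseteq R,\ \|u'\|_\bullet\le1\}.\label{eq:N2}
\end{gather}
Modulation by a grid frequency permutes the beams, so it preserves both norms. The indicator of a box is a combination of such modulations with coefficients of $\ell_1$-norm at most $C\log^3n$. Therefore
\begin{equation}\label{eq:N3}
\|1_Qu\|_\bullet\le CD^3\|u\|_{\bullet,Q}.
\end{equation}
Lastly, if $\varphi_1$ satisfies \eqref{eq:feas} and $R+U\subseteq\Omega$, then
\begin{equation}\label{eq:N4}
\|\varphi_1\star u\|_{\bullet,R}\le4\|u\|_{\circ,R+U},\qquad
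\|\varphi_1\star u\|_{2,R}\le4\|u\|_{2,R+U},\qquad \|\varphi_1\|_1\le4\sqrt n .
\end{equation}
Indeed, on $R$ the filter acts as a cyclic convolution of any extension of $u|_{R+U}$ to $\Omega$. This multiplies the Fourier coefficients $u_\vr$ by $\widehat\varphi_1(\vr)$. The numbers $|\widehat\varphi_1(\vr)|/4$ lie in $[0,1]$ and sum to at most $q$ in each beam, so $\sum_\vr|\widehat\varphi_1(\vr)||u_\vr|^2\le4\|u\|_\circ^2$. By Cauchy--Schwarz, $|\langle\varphi_1\star u,u'\rangle|\le4\|u\|_\circ\|u'\|_\circ$, which is the first bound. The other two follow from Parseval's identity.

We measure errors by
\[
X(u)=\Big(\sum_Q\omega_Q^2\|u\|_{\bullet,Q}^2\Big)^{1/2},\qquad
Y(u)=\Big(\sum_{Q\text{ inner}}\omega_Q^2\|u\|_{\circ,Q^+}^2\Big)^{1/2}.
\]
By (P4) and \eqref{eq:N1},
\begin{equation}\label{eq:center}
\|u\|_{2,\Oc}\le X(u),\qquad \|u\|_{2,\Oc}\le\sqrt n\,Y(u).
\end{equation}

\subsection{The gradient step}

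Let $\tA=\sqrt{N_TL^2}\,\mA$. The next lemma, proven in Appendix~\ref{app:rip}, is the only place where randomness enters. It involves only grid frequencies and does not refer to the scene.

\begin{lemma}\label{lem:rip}
With probability at least $1-\delta$, the following holds with $\vartheta=CD^2\sqrt{\sigma/L}$. For all patches $Q,Q'$ and all vectors $u,u'$ supported on $Q^+$ and $Q'^+$, respectively,
\[
|\langle(\tA^*\tA-\mathrm{Id})u,u'\rangle|\le\vartheta\,\|u\|_\bullet\|u'\|_\bullet ,
\]
where each norm uses the budget of its own patch.
\end{lemma}

We work on this event from now on. Note that $\vartheta D^4\le CD^9\sqrt{s/L}$, which \eqref{eq:load} makes smaller than any given constant.

\begin{proposition}\label{prop:grad}
The vector $g$ in step i) satisfies $Y(g-z)\le C\vartheta D^4X(z^{(i)}-z)+C\sqrt n\,\epsilon$.
\end{proposition}

\begin{proof}
Let $u=z^{(i)}-z$ and $\tilde\vw=\sqrt{N_TL^2}\,\vw$. Then $\|\tilde\vw\|_2=\sqrt n\,\epsilon$ and
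\[
g-z=(\mathrm{Id}-\tA^*\tA)u+\tA^*\tilde\vw .
\]
The matrix $\tA^*\tA$ only couples points with the same $(r,p)$. Write $u=\sum_{Q'}1_{Q'}u$. By \eqref{eq:N2}, Lemma~\ref{lem:rip}, and \eqref{eq:N3},
\[
\|(\mathrm{Id}-\tA^*\tA)u\|_{\circ,Q^+}\le C\vartheta D^3\sum_{Q'\text{ neighbor of }Q}\|u\|_{\bullet,Q'} .
\]
With (P2) and (P4), this gives the first term.

For the noise, \eqref{eq:N2} shows that $Y(\tA^*\tilde\vw)\le|\langle\tilde\vw,\tA\sum_Qu_Q\rangle|$ for some vectors $u_Q$ supported on $Q^+$ with $\sum_Q\|u_Q\|_\bullet^2\le1$. By Lemma~\ref{lem:rip} and (P2),
\[
\Big\|\tA\sum_Qu_Q\Big\|_2^2\le\Big\|\sum_Qu_Q\Big\|_2^2+C\vartheta D\le C.\qedhere
\]
\end{proof}

\subsection{Construction of reproducing filters}

We next show that good feasible filters exist. They depend on the scene and are used only in the analysis.

\begin{lemma}\label{lem:filter}
Let $C_0$ be a sufficiently large constant. For every scene of load at most $s$ and every inner patch, there is a filter $\varphi_1^o$ on $U$ that satisfies \eqref{eq:feas} and has $|1-\widehat\varphi_1^o|\le e^{-10D}$ on all occupied cells.
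\end{lemma}

\begin{proof}
By reflecting $\tau$ we may assume $\varsigma_2=1$. Put $c_0=1/125$ and $\alpha_0=1-c_0^2/4$. Let $P\le CD$ be the least integer with $3\alpha_0^P\le e^{-10D}$. Let $h_i$ be the largest $i$-th coordinate in $U$ and set $d_i=\lfloor h_i/(2P)\rfloor$. Then
\begin{equation}\label{eq:degrees}
d_1+1\ge\frac{|I|}{2P},\qquad d_2+1\ge\frac L{10P},\qquad d_3+1\ge\frac L{2PK}.
\end{equation}
Let $E$ be the union of the boxes with half-sides $1/(d_i+1)$ around the centers of the occupied cells. It contains these cells. Let $F$ be the product of the Fej\'er kernels of degrees $d_i$, with integral one. Each factor has mass at least $1/5$ on $[0,1/(2d_i+2)]$ and on its mirror image. Hence $f=F*1_E$ satisfies $0\le f\le1$, and $f\ge c_0$ on $E$.

\emph{A one-sided symbol.} Write $f=\sum_kf_k(\beta,\nu)e^{i2\pi k\tau}$ and define
\[
G=f_0+2\sum_{k\ge1}f_ke^{i2\pi k\tau},\qquad \psi=F*\frac G{1+G}.
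\]
The function $G$ is a polynomial in $e^{i2\pi\tau}$ with real part $f\ge0$. Therefore $G/(1+G)$ extends analytically to the closed unit disc in this variable. Its values lie in the disc $\{|x-\frac12|\le\frac12\}$, its real part on the torus is at least $f/(1+f)$, and its mean over $\tau$ is $f_0/(1+f_0)$.

It follows that $\psi$ is a trigonometric polynomial of degrees at most $d_i$, with no negative frequencies in $\tau$. Its values lie in the same disc, and $\Re\psi\ge c_0^2/2$ on $E$. Its mean $\psi_0(\beta,\nu)$ over $\tau$ satisfies $0\le\psi_0\le\int(F*f)\,d\tau\le1$. In that disc $|1-\psi|^2\le1-\Re\psi$. Thus $|1-\psi|\le1$ everywhere, and $|1-\psi|\le\alpha_0$ on $E$. Set
\begin{equation}\label{eq:theta}
\Theta=1-(1-\psi)^P,\qquad\widehat\varphi_1^o=\Theta^2,\qquad\text{so that}\quad1-\widehat\varphi_1^o=(1+\Theta)(1-\psi)^P.
\end{equation}
This filter is supported on $U$, its symbol is bounded by $4$, and $|1-\widehat\varphi_1^o|\le e^{-10D}$ on $E$.

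\emph{The mass in a beam.} Since $|1-\Theta|\le1$, we have $|\Theta|^2\le2\Re\Theta$. As a polynomial in $e^{i2\pi\tau}$, the function $\Theta$ has degree less than $L$ and constant term $1-(1-\psi_0)^P\le P\psi_0$. The angles in a beam are of the form $\beta_0+j/N_T$, $0\le j<N_T$. Summing over the grid in $\tau$ and then in $\nu$ gives
\begin{align*}
\sum_{\text{beam}}|\Theta|^2
&\le2PL^2\sum_j\iint(F*F*1_E)(\beta_0+j/N_T,\tau,\nu)\,d\tau\,d\nu\\
&\le2PL^2\sup_\beta\sum_j\iint1_E(\beta+j/N_T,\tau,\nu)\,d\tau\,d\nu .
\end{align*}
Fix $\beta$. An occupied cell with angle $m_1/M$ contributes to term $j$ only if $m_1-jN_R$ is within $M/(d_1+1)$ of $M\beta$, modulo $M$. This leaves at most $3M/(d_1+1)$ values of $m_1-jN_R$ modulo $M$. Each value determines the beam of the cell. There are then at most $s$ choices of the cell, and the cell determines $j$. Each contribution is at most $4/((d_2+1)(d_3+1))$. By \eqref{eq:degrees}, the total is at most $CsP^4KM/|I|\le C_0sD^5M/|I|$.
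\end{proof}

\begin{lemma}\label{lem:exact}
Under condition (a) or (b) of Theorem~\ref{thm:exact}, $\kappa$ is finite, and every patch has a feasible filter $\varphi^o$ whose symbol equals one at all targets.
\end{lemma}

\begin{proof}
Let $u(\vt)=\sum_\ell c_\ell e^{i2\pi\vt\cdot\vr_\ell}$ with arbitrary coefficients. It suffices to show that
\begin{equation}\label{eq:HB}
|u(0)|\le e^{2D}\max_W|u|\quad(Q\text{ outer}),\qquad
|(u-\varphi_1^o\star u)(0)|\le n^{-3}\max_W|u|\quad(Q\text{ inner}).
\end{equation}
Indeed, by the Hahn--Banach theorem each left-hand functional is then represented by a filter on $W$ with the stated $\ell_1$-norm. This filter is $\varphi^o$ on an outer patch, and the far part of $\varphi^o$ on an inner patch.

The box $W$ is a translate of $\cB$. Under (a) we thus have $S\le n$ and $\sum|c_\ell|\le\sqrt n\,\kappa\max_W|u|$. With Lemma~\ref{lem:filter}, this gives \eqref{eq:HB}.

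Now assume (b). We write $\Gamma$ for quantities of the form $n^{Cm}$. By the assumption on $m$, each is at most $e^{D/100}$. Powers of filters refer to composition.

\emph{An interpolation estimate.} Suppose that $u'$ has at most $m$ frequencies, and that $|\widehat\chi|\le\alpha$ at these frequencies, where $\frac12\le\alpha\le1$. Then for $k\ge1$,
\begin{equation}\label{eq:newton}
\chi^k\star u'=\sum_{j<m}\lambda_j\,\chi^j\star u',\qquad\sum_j|\lambda_j|\le m(4k)^m\alpha^k .
\end{equation}
To see this, interpolate $x^k$ at the values of $\widehat\chi$ in Newton form. The $j$-th divided difference is at most $\binom kj\alpha^{k-j}$ in modulus, and the $j$-th basis polynomial has coefficient $\ell_1$-norm at most $2^j$. Applying \eqref{eq:newton} to unit shifts in each coordinate gives the Tur\'an-type bound
\begin{equation}\label{eq:turan}
\max_{[-n^2,n^2]^3}|u'|\le\Gamma\max_R|u'|,
\end{equation}
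where $R$ is the cube of $m^3$ points at the lowest corner of $W$. All maxima are over integer points.

\emph{Isolating one cluster.} Write $u=\sum_au_a$ as a sum over the clusters, of which there are at most $n$. Normalize so that $\max_a\max_{[-n,n]^3}|u_a|=1$, and let $u_*$ attain this maximum. Let $\chi$ be the average over the lags $\prod_i\{0,\dots,\lceil n_i/D\rceil-1\}$, modulated so that $\widehat\chi=1$ at one target of that cluster. Then $\|\chi\|_1=1$. The usual bounds for the Dirichlet kernel give $|\widehat\chi|\ge1-3\pi/D$ on that cluster and $|\widehat\chi|\le\frac12$ on all other clusters.

Take $k=\lfloor D/10\rfloor$. The values $x_\ell$ of $\widehat\chi^k$ on the chosen cluster satisfy $|x_\ell|\ge\frac14$. Expanding $\prod_\ell(1-x/x_\ell)$, we obtain
\[
u_*=\sum_{j=1}^m\lambda'_j\,\chi^{k(j-1)}\star(\chi^k\star u_*),\qquad\sum_j|\lambda_j'|\le5^m .
\]
By \eqref{eq:turan}, it follows that $\max_R|\chi^k\star u_*|\ge1/\Gamma$. For every other cluster, \eqref{eq:newton} gives $\max_R|\chi^k\star u_a|\le\Gamma2^{-k}$. Moreover $R+\operatorname{supp}\chi^k\subseteq W$, because $m\le n_i/100$. Hence
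\[
\max_W|u|\ge\max_R|\chi^k\star u|\ge1/\Gamma-n\Gamma2^{-k}\ge1/(2\Gamma).
\]
This shows that $\kappa<\infty$. Since $|u(0)|\le n$, it also gives the first bound in \eqref{eq:HB}.

For the second bound, use \eqref{eq:theta} and apply \eqref{eq:newton} to each $u_a$, with symbol $1-\psi$, $\alpha=\alpha_0$, and $k=P$. For $j<m\le P$, the filter with symbol $(1+\Theta)(1-\psi)^j$ is supported on $U$ and has $\ell_1$-norm at most $3\sqrt n$. Thus $|(u-\varphi_1^o\star u)(0)|\le\Gamma e^{-10D}$, which completes the proof.
\end{proof}

\subsection{The filtering step}

Let $\gamma=0$ under the conditions of Theorem~\ref{thm:exact}, and let $\gamma=e^{-8D}\|\mu\|$ otherwise.

\begin{proposition}\label{prop:filter}
For every $g\in\C^\Omega$, step ii) gives $X(z^{(i+1)}-z)\le C\big(Y(g-z)+\gamma\big)$.
\end{proposition}

\begin{proof}
Put $\zeta=g-z$ and $Z=\|\zeta\|_{2,\Oc}$. By \eqref{eq:center}, $Z\le\sqrt n\,Y(\zeta)$. Fix a patch, let $\varphi$ be the selected filter, and define $z'=z-\varphi\star z$ on all of $\Z^3$. The new error on $Q$ is $\varphi\star\zeta-z'$.

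\emph{Inner patches.} Let $\eta_Q=\|\zeta\|_{\circ,Q^+}+n^{-2}Z$. By (P1), \eqref{eq:N1}, and \eqref{eq:N4}, every feasible filter $\phi$ satisfies
\begin{equation}\label{eq:twobounds}
\|\phi\star u\|_{\bullet,Q}\le4\,\cN(u)\ \text{ for all }u,\qquad\cN(\zeta)\le\eta_Q,\qquad\cN(\phi\star\zeta)\le6\eta_Q .
\end{equation}
In the last bound, the near part of $\phi$ contributes $4\eta_Q$ and the far part at most $(n^{-3}+n^{-5})Z$.

Let $\varphi^o$ be the filter from Lemma~\ref{lem:exact} when that lemma applies, and let $\varphi^o=\varphi_1^o$ otherwise. Its defect $d=z-\varphi^o\star z$ satisfies $\|d\|_\infty\le\gamma/n^2$. Since $\varphi$ is a minimizer,
\[
\cN(z')\le\cN(g-\varphi\star g)+7\eta_Q\le\cN(g-\varphi^o\star g)+7\eta_Q\le\cN(d)+14\eta_Q .
\]
Filters commute, so $z'=\varphi^o\star z'+(d-\varphi\star d)$. Using the first bound in \eqref{eq:twobounds} for $\varphi$ and for $\varphi^o$, and $\|\varphi\|_1\le5\sqrt n$, we get
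\[
\|\varphi\star\zeta-z'\|_{\bullet,Q}\le4\cN(\zeta)+4\cN(z')+6n^{3/2}\|d\|_\infty\le C\big(\eta_Q+\gamma/\sqrt n\big).
\]
There are at most $n$ patches. The inner ones therefore contribute at most $C(Y(\zeta)+\gamma)$ to $X$.

\emph{Outer patches.} Let $\lambda=e^{2D}$. We have $\|\varphi\star\zeta\|_{2,Q}\le\lambda Z$, and in general $\|z'\|_{2,Q}\le2\lambda\sqrt n\|\mu\|$. When Lemma~\ref{lem:exact} applies, we instead use $z'=\varphi^o\star z'$ and minimality:
\[
\|z'\|_{2,Q}\le\lambda\,\cN(z')\le\lambda\big(\cN(\zeta-\varphi^o\star\zeta)+\cN(\zeta-\varphi\star\zeta)\big)\le4\lambda^2Z .
\]
Passing to $\|\cdot\|_{\bullet,Q}$ and summing in $\ell_2$ over the patches costs a factor of at most $n$. The weights are at most $e^{-40D}$. In both cases the outer patches thus contribute at most $Y(\zeta)+\gamma$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:exact}]
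Let $X_i=X(z^{(i)}-z)$. If the constant in \eqref{eq:load} is small enough, then Propositions~\ref{prop:grad} and~\ref{prop:filter} give
\[
X_{i+1}\le\tfrac12X_i+C(\sqrt n\,\epsilon+\gamma).
\]
By \eqref{eq:N1}, $X_0\le n\|\mu\|$. By \eqref{eq:center} and $|\Oc|\ge n/4$,
\[
\nc{z^{(i)}-z}\le\frac{2X_i}{\sqrt n}\le C\epsilon+C\gamma+2^{1-i}\sqrt n\,\|\mu\| .
\]
This proves \eqref{eq:main}. When $\gamma=0$ it proves \eqref{eq:exact}.
\end{proof}

If the convex programs are solved only to additive accuracy $\epsilon'$, the two uses of minimality above gain a term $\epsilon'$. The final bounds then increase by $C\epsilon'$.

\appendix

\section{Proof of Lemma~\ref{lem:rip}}\label{app:rip}

We follow the argument for Gabor matrices in \cite{KMR}, with a larger dictionary. The matrix $\tA$ consists of $N_R$ identical diagonal blocks $\tA_0$, each acting on functions of $(j,k,p)$. Let $\xi$ collect the samples $\sqrt{N_TL}\,[\vx_j]_l$. By \eqref{eq:model}, $\tA_0u=V_u\xi$ for an $L\times N_TL$ matrix $V_u$ that is linear in $u$ and has $\|V_u\|_F=\|u\|_2$.

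Let $\mathcal D$ consist of the $\ell_2$-normalizations of the vectors $1_\Lambda(j)e^{i2\pi(j\beta+k\tau+p\nu)}$, where $(\beta,\tau,\nu)$ is on the grid and $\Lambda$ is a nonempty cyclic interval modulo $N_T$. Then $|\mathcal D|\le n^3$. For $u\in\mathcal D$, the matrix $\sqrt L\,V_u$ is the tensor product of a unit row vector and a unitary matrix, so $\|V_u\|=L^{-1/2}$. Let $\mathcal T$ be the intersection of the $\ell_2$ unit ball with $\sqrt\sigma$ times the absolutely convex hull of $\mathcal D$.

Let $\mathsf N(t)$ be the covering number of $\{V_u:u\in\mathcal T\}$ in operator norm. This set has radius at most $d=\sqrt{\sigma/L}$. By the noncommutative Khintchine inequality, a randomly signed sum of $l$ matrices $V_u$ with $u\in\mathcal D$ has expected norm at most $C\sqrt{lD/L}$. Maurey's empirical method therefore gives $\log\mathsf N(t)\le Cd^2D^2/t^2$. A volume bound gives $\log\mathsf N(t)\le2n\log(3/t)$ for $t\le1$. Using the latter for $t\le1/n$, Dudley's integral bounds Talagrand's functional by $\gamma_2\le CD^2d$. By \eqref{eq:load}, this is at most one.

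For a set of matrices with Frobenius radius at most one and operator radius at most $d$, \cite[Thm.~3.1]{KMR} states that
\[
\sup\big|\|V\xi\|_2^2-\|V\|_F^2\big|\le C(\gamma_2^2+\gamma_2+d)+t
\]
except with probability $2\exp(-c\min\{t^2/(d^2(1+\gamma_2)^2),\,t/d^2\})$. Take $t=CDd$. The set $\mathcal T$ is absolutely convex, so polarization gives, with probability at least $1-\delta$,
\begin{equation}\label{eq:block}
|\langle(\tA_0^*\tA_0-\mathrm{Id})u,u'\rangle|\le\vartheta\qquad\text{for all }u,u'\in\mathcal T.
\end{equation}

Now let $\Lambda$ be the first side of $Q^+$, reduced modulo $N_T$. By (P3), $q|\Lambda|/N_T\le\sigma$. Let $u\in\C^\Omega$ have at most $q$ nonzero Fourier coefficients per beam. Take the unitary discrete Fourier transform in the receiver index $r$, and denote the components by $u_b$. The matrix $\tA$ acts as $\tA_0$ on each component, and $u_b$ is built from the coefficients in beam $b$ only. Thus $1_\Lambda u_b$ is a combination of elements of $\mathcal D$ with coefficient $\ell_1$-norm at most $\sqrt{q|\Lambda|/N_T}\,\|u_b\|_2$. Hence $1_\Lambda u_b\in\|u_b\|_2\,\mathcal T$.

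With $u'$ and $\Lambda'$ chosen in the same way for $Q'$, \eqref{eq:block} gives
\[
|\langle(\tA^*\tA-\mathrm{Id})1_\Lambda u,1_{\Lambda'}u'\rangle|\le\vartheta\sum_b\|u_b\|_2\|u_b'\|_2\le\vartheta\|u\|_2\|u'\|_2 .
\]
By convexity, the left side is at most $\vartheta\|u\|_\bullet\|u'\|_\bullet$ for arbitrary $u,u'$. For vectors supported on $Q^+$ and $Q'^+$, the indicators have no effect. \qed

\section{Proof of Theorem~\ref{thm:loc}}\label{app:loc}

Put $\eta'=\kappa^2\eta/b_{\min}$. Choose $\vt_0$ so that $\vt_0+\cB+\cB+\vh\subseteq\Oc$ for all $\vh\in\cB-\cB$. For these $\vh$, define
\[
H_\vh=|\cB|^{-1}\big[z(\vt_0+\va+\va'+\vh)\big]_{\va,\va'\in\cB}=VZ_\vh\Sigma V^{T},
\]
where $Z_\vh=\operatorname{diag}(e^{i2\pi\vh\cdot\vr_\ell})$ and $\Sigma=\operatorname{diag}(b_\ell e^{i2\pi\vt_0\cdot\vr_\ell})$. Define $\tilde H_\vh$ in the same way from $\tilde z$. Each sample occurs at most $|\cB|$ times in the matrix, so $\|\tilde H_\vh-H_\vh\|_F\le C\eta$.

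Let $U_1,U_2$ hold the leading $S$ left and right singular vectors of $\tilde H_0$. Since $\sigma_S(H_0)\ge b_{\min}/\kappa^2$ and $\eta'\le c$, Wedin's theorem shows that their spans make angles of at most $\pi/3$ with the ranges of $V$ and $\overline V$. Hence $G=U_1^*V$ and $G'=V^TU_2$ have inverses of norm at most $2\kappa$. With error terms measured in operator norm, $U_1^*\tilde H_\vh U_2=G(Z_\vh\Sigma+O(\kappa^2\eta))G'$. Therefore
\begin{equation}\label{eq:pencil}
\Xi_\vh:=(U_1^*\tilde H_\vh U_2)(U_1^*\tilde H_0U_2)^{-1}=G\big(Z_\vh+O(\eta')\big)G^{-1}.
\end{equation}

To extract the three coordinates jointly, we use anticommuting matrices, as in Loring's joint pseudospectrum \cite{Loring}. Let $f=(f_1,\dots,f_4)$, where
\[
f_i(\vr)=\sin(2\pi\lfloor n_i/5\rfloor r_i)\quad(i\le3),\qquad f_4(\vr)=1-\Big||\cB|^{-1}\sum_{\va\in\cB}e^{i2\pi\va\cdot\vr}\Big|^2 .
\]
Then $\|f(\vr)\|_2$ is within constant factors of $\min(1,|\vr|)$. The lower bound comes from the sines if $|\vr|\le1$, and from $f_4$ otherwise. The Fourier coefficients $f_{i,\vh}$ of each $f_i$ are supported on $\cB-\cB$ and have $\ell_1$-norm at most $2$. Take anticommuting Hermitian unitary $4\times4$ matrices $E_1,\dots,E_4$, and form
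\[
\mathcal L(\vr)=\sum_{j=1}^4E_j\otimes\sum_\vh f_{j,\vh}\,e^{-i2\pi\vh\cdot\vr}\,\Xi_\vh .
\]
By \eqref{eq:pencil}, $\mathcal L(\vr)$ is similar to an $O(\eta')$ perturbation of a Hermitian matrix with eigenvalues $\pm\|f(\vr_\ell-\vr)\|_2$.

By Kahan's theorem \cite{Kahan}, an arbitrary perturbation of norm $t$ moves the suitably ordered eigenvalues of a Hermitian $l\times l$ matrix by at most $(\log_2l+3)t$. Hence the smallest modulus $\lambda(\vr)$ of an eigenvalue of $\mathcal L(\vr)$ satisfies
\[
\big|\lambda(\vr)-\min_\ell\|f(\vr_\ell-\vr)\|_2\big|\le C\Delta_* .
\]

Start with all $n$ cells and repeatedly halve the sides. At side length $t\ge\Delta_*$, keep the boxes whose centers satisfy $\lambda\le Ct$. Every box containing a target is kept. Once $t$ is below a small constant, every kept box is within $C't$ of a target. Since $S\le n$, at most $Cn$ boxes survive each round. Stop when $t<2\Delta_*$ and return the centers. \qed

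\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We place one group of targets whose transfer function is concentrated at the center of the band. A second group is concentrated at the edge of the band, and its Doppler shift makes its echo cancel the first. This is possible because a polynomial can take prescribed values at many equispaced points near the end of an interval and be small at all the others, a phenomenon related to \cite{CR}.

All targets have $\beta=0$. The Gaussian variables $X_k=L\sum_ja_{j,k}$ satisfy $\mathbb E|X_k|^2=1$. With probability at least $1-C/L$, we thus have $L^{-2}\le|X_k|\le L$ for all $k$. We work on this event.

\emph{The first group.} Let $P=\lceil20\log_2L\rceil$, $l=\lfloor s/(2P)\rfloor$, and $w=\lceil L/l\rceil\le C(L/s)\log L$. The function
\[
f(k)=\Big(\frac1l\sum_{j<l}e^{i2\pi jk/L}\Big)^P
\]
has at most $s/2$ frequencies, with coefficients of $\ell_1$-norm one. It satisfies $f(0)=1$ and $|f(k)|\le L^{-20}$ for $w\le|k|\le N$.

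\emph{The second group.} Put $k_0=N-w$. We construct an exponential sum $h$ with
\begin{equation}\label{eq:h}
h(k+k_0)=X_kf(k)/X_{k+k_0}\quad(|k|\le w),\qquad|h(k)|\le L^{-20}\quad(-N\le k<N-2w).
\end{equation}
The prescribed values have modulus at most $L^3$. Let $d=\lfloor s/8\rfloor$ and $a=C_1w(L/s)^2\log^2L$, with $C_1$ a large constant. The assumption on $s$ ensures that $4w\le a\le L$. Define
\[
x(j)=\sin^2\frac{\pi(j+a)}{6L}.
\]
On $[0,L]$ we have $x\le\frac34$ and $x'\ge ca/L^2$. Also $x(4w)\le Ca^2/L^2$. Let $T_d$ be the Chebyshev polynomial of degree $d$ for the interval $[x(4w),1]$, on which it is bounded by one. Its growth outside that interval gives
\[
|T_d(x(j))|\ge\tfrac12\exp\big(cd\sqrt{wa}/L\big)\quad(0\le j\le2w),\qquad\max_{[0,1]}|T_d|\le\exp(Cda/L).
\]
Set $h(N-j)=T_d(x(j))\,\Pi(x(j))$. Here $\Pi$ is the polynomial of degree at most $4w$ for which $h$ takes the prescribed values at $0\le j\le2w$, and which vanishes at $x(j)$ for $2w<j\le4w$. The nodes are at least $c/L^2$ apart, so Lagrange's formula gives
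\[
\max_{[0,1]}|\Pi|\le L^{Cw}\exp\big(-cd\sqrt{wa}/L\big)\le L^{-20},
\]
provided $C_1$ is large. This proves \eqref{eq:h}. The function $h$ is a trigonometric polynomial of period $6L$ with at most $2(d+4w)+1\le s/2$ terms. Its coefficients have $\ell_1$-norm at most
\[
s\max_{[0,1]}|T_d\Pi|\le s\exp(Cda/L)\le\exp\big(C(L/s)^2\log^3L\big).
\]

\emph{Cancellation.} Let $z(v,k,p)=f(k)-e^{i2\pi k_0p/L}h(k)$. This is the transfer function of at most $s$ point targets. By \eqref{eq:model}, with $k+k_0$ reduced modulo $L$ into $\{-N,\dots,N\}$,
\[
[\mA z]_{r,p}=\frac1L\sum_{k=-N}^N\big(X_kf(k)-X_{k+k_0}h(k+k_0)\big)e^{-i2\pi kp/L}.
\]
The bracket is zero for $|k|\le w$ and at most $2L^{-19}$ in modulus otherwise. By Parseval's identity, $\|\mA z\|_2/\sqrt{N_R}\le2L^{-19}$. On the other hand $|z(v,0,p)|\ge\frac12$, so $\nc z\ge1/(2\sqrt L)$. Multiplying the scene by $2\sqrt L$ proves the first claim.

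For the second claim, note that the data $\vy=\mA z$ arise both from this scene without noise and from the empty scene with $\epsilon\le L^{-18}$. The estimator would have to satisfy $\nc{\tilde z-z}\le\frac12$ and $\nc{\tilde z}\le1/L$. This contradicts $\nc z\ge1$. \qed

\section{Separated targets}\label{app:sep}

Suppose that $|\vr_\ell-\vr_{\ell'}|\ge10$ for $\ell\ne\ell'$. We show that $\kappa\le C$ by the standard proof of Ingham's inequality in several variables \cite{KL}.

Let $H(x)=\prod_i\cos(\pi x_i/10)$ on $[-5,5]^3$, and let $H=0$ elsewhere. The function $\Psi(\xi)=(\frac1{100}-\|\xi\|_2^2)\widehat H(\xi)^2$ is the Fourier transform of
\[
\Phi=\Big(\frac1{100}+\frac{\nabla^2}{4\pi^2}\Big)(H*H).
\]
The function $\Phi$ is continuous, vanishes for $\|x\|_\infty\ge10$, and satisfies $\Phi(0)=\|H\|_2^2/400$. Let $\vt^0$ be the center of $\cB$ and put $\xi(\vt)=((t_i-t_i^0)/n_i)_{i\le3}$. Then $\Psi(\xi(\vt))\le0$ for integer points $\vt\notin\cB$, and $\Psi\le C$ everywhere. For $u(\vt)=\sum_\ell c_\ell e^{i2\pi\vt\cdot\vr_\ell}$, Poisson summation gives
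\[
n\,\Phi(0)\sum_\ell|c_\ell|^2=\sum_{\vt\in\Z^3}\Psi(\xi(\vt))\,|u(\vt)|^2\le C\sum_{\vt\in\cB}|u(\vt)|^2 .
\]
By \eqref{eq:kappa}, this implies $\kappa\le C$.

\end{document}
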